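\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\sfk}{\mathsf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
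\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\NP}{NP}

\title[Optimal tests for integral closures and symbolic powers]{Optimal tests for integral closures and symbolic powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a monomial ideal with $q$ generators in $n$ variables is normal as soon as its first $\min\{\floor{q/2},\ceil{n/2}\}$ powers are integrally closed, and that both terms of the minimum are optimal. This answers a question of Chau, Duval, Faridi, Holleben, Morey and \c Sega, who asked whether $q-2$ powers suffice for square-free ideals, and it halves the bound $n-1$ of Reid, Roberts and Vitulli. In contrast, we show that Singla's bound $\ell-1$, in terms of the analytic spread $\ell$, cannot be lowered for any $\ell\ge3$. For the equality of all symbolic and ordinary powers of a square-free monomial ideal, the optimal number of powers to check is $\ceil{\ell/2}$. We also list the minimal generators of all symbolic powers and all integral closures of powers of the extremal ideals.
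\end{abstract}
\maketitle

\section{\bf Introduction}

Let $I$ be a monomial ideal in $R=\sfk[x_1,\dots,x_n]$, where $\sfk$ is a field. For any given $r$ one can decide whether $I^r$ agrees with its integral closure $\overline{I^r}$ or with the symbolic power $I^{(r)}$. It is harder to decide whether this happens for all $r$. Chau, Duval, Faridi, Holleben, Morey and \c Sega \cite{CDFHMS} approach such problems through the extremal ideal $\E_q$ and the ring homomorphism $\psi_I$ of \cite{Lr}. Their main theorem says that if $I$ is minimally generated by $q$ square-free monomials, then
\begin{equation}\label{e:psi}
\overline{I^r}=\psi_I(\overline{{\E_q}^r})R\qand I^{(r)}=\psi_I({\E_q}^{(r)})R\qquad\text{for all } r\ge1.
\end{equation}
With the help of machine computations for $\E_4$ and $\E_5$, they deduce that for $q\in\{4,5\}$ the first $q-2$ powers decide whether $I$ is normal. They ask whether the same holds for every $q\ge4$ \cite[Theorem 3.16 and Question 3.17]{CDFHMS}.

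In this paper we make \eqref{e:psi} explicit for all $q$ and $r$, and we find the exact number of powers needed to decide normality. The latter is our main result, and it does not require $I$ to be square-free. Write $d(I)$ for one plus the dimension of the affine span of the exponent vectors of the minimal generators of $I$, so that $d(I)\le\min\{q,n+1\}$.

\begin{introtheorem}[Theorem~\ref{t:normal} and Propositions~\ref{p:sharp-q}, \ref{p:sharp-n}]\label{t:A}
Let $I$ be a monomial ideal with $q$ minimal generators in $n$ variables. If $\overline{I^r}=I^r$ for all $r\le\floor{d(I)/2}$, then $I$ is normal. In particular,
\[
I\text{ is normal}\iff \overline{I^r}=I^r\quad\text{for all } r\le\min\{\floor{q/2},\ceil{n/2}\}.
\]
The bound $\floor{q/2}$ is optimal for every $q\ge4$, even among square-free ideals. The bound $\ceil{n/2}$ is optimal for every $n\ge2$.
\end{introtheorem}

So the question has a positive answer. The bound $q-2$ is the right one only for $q=4$: already for $q=5$ the cube need not be checked.

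\subsubsection*{\bf Integral closure:}
The ideal $I$ is \textbf{normal} if all its powers are integrally closed. Reid, Roberts and Vitulli \cite[Proposition 3.1]{RRV} proved that for a monomial ideal it is enough to check the first $n-1$ powers. Singla \cite[Corollary 5.3]{Singla} replaced $n-1$ by $\ell(I)-1$, where $\ell(I)\le\min\{q,n\}$ is the analytic spread. To our knowledge these were the best general bounds.

When $I$ is generated in one degree we have $\ell(I)=d(I)$, and Theorem~\ref{t:A} lowers Singla's bound to $\floor{\ell(I)/2}$. One would expect a bound of this size for every monomial ideal. We show that no improvement at all is possible.

\begin{introtheorem}[Theorem~\ref{t:singla}]\label{t:B}
For every $\ell\ge3$ there is a monomial ideal $I$ of analytic spread $\ell$ such that $I,I^2,\dots,I^{\ell-2}$ are integrally closed and $I^{\ell-1}$ is not.
\end{introtheorem}

\subsubsection*{\bf Symbolic powers:}
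Let $I$ be square-free. Huneke asked how many of the equalities $I^{(r)}=I^r$ imply all of them. Monta\~no and N\'u\~nez-Betancourt \cite[Theorem 4.8]{MN} showed that the first $\ceil{q/2}$ do. Recently Nasernejad and Toledo \cite[Theorem 1.1]{NT} improved this to $\ceil{\varrho/2}$, where $\varrho\le\min\{q,n+1\}$ is the rank over $\FF_2$ of the exponent matrix with a row of ones appended. For this problem the analytic spread can be halved.

\begin{introtheorem}[Theorem~\ref{t:symbolic} and Example~\ref{x:cycle}]\label{t:C}
If $I$ is a square-free monomial ideal and $I^{(r)}=I^r$ for all $r\le\ceil{\ell(I)/2}$, then $I^{(r)}=I^r$ for all $r$. The bound is optimal for every value $\ell(I)\ge3$.
\end{introtheorem}

We prove a slightly stronger statement, which also contains the theorem of \cite{NT}. In terms of the number of variables, their bound $\ceil{(n+1)/2}$ becomes the optimal $\ceil{n/2}$.

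Our last result is the explicit form of \eqref{e:psi}. Its second part was known for $r=2$ \cite[Theorem 5.6]{CDFHMS}. The variables $y_A$ of the ring of $\E_q$ are indexed by the nonempty subsets of $[q]$, and we write $\alpha(A)=\sum_{i\in A}\alpha_i$.

\begin{introtheorem}[Theorem~\ref{t:generators}]\label{t:D}
Let $I$ be minimally generated by $q$ square-free monomials, and let $r\ge1$.
\begin{enumerate}
\item $\overline{I^r}$ is generated by the monomials $\psi_I\big(\prod_A y_A^{\ceil{\alpha(A)}}\big)$, where $\alpha\in\RR_{\ge0}^q$ has coordinate sum $r$ and the indicator vectors of the sets $A$ with $\alpha(A)\in\ZZ$ span $\RR^q$.
\item $I^{(r)}$ is generated by the monomials $\psi_I\big(\prod_A y_A^{b(A)}\big)$, where $b\colon 2^{[q]}\to\NN$ is subadditive, $b(\emptyset)=0$, and $b(A)+b([q]\ssm A)=r$ for all $A$.
\end{enumerate}
For $I=\E_q$ these are exactly the minimal generators.
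\end{introtheorem}

Section~\ref{s:generators} fixes notation and proves Theorem~\ref{t:D}. Section~\ref{s:holes} obtains the bound of Theorem~\ref{t:A} from a statement about affine semigroups, and Section~\ref{s:sharp} shows that it is attained. The ideals of Theorem~\ref{t:B} are constructed in Section~\ref{s:spread}. Section~\ref{s:symbolic} treats symbolic powers.

\section{\bf Generators via $\psi_I$}\label{s:generators}

Throughout, $I$ is a nonzero proper monomial ideal of $R$ with minimal generators $\bx^{\ba_1},\dots,\bx^{\ba_q}$, and $I^0=R$. Inequalities and ceilings of vectors are taken coordinatewise, $|\alpha|$ is the sum of the coordinates of $\alpha$, and $\be_i$ is a standard basis vector. The \textbf{Newton polyhedron} of $I$ is $\NP(I)=\operatorname{conv}(\ba_1,\dots,\ba_q)+\RR^n_{\ge0}$. We use the following standard facts.

\begin{lemma}\label{l:basics}
Let $\bb\in\NN^n$ and $r\ge1$.
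\begin{enumerate}
\item $\bx^\bb\in\overline{I^r}$ if and only if $\bb\in r\NP(I)$, that is, $\sum_j\alpha_j\ba_j\le\bb$ for some $\alpha\in\RR^q_{\ge0}$ with $|\alpha|=r$ \cite[Section 1.4]{HS}.
\item If $I$ is square-free, then $\bx^\bb\in I^{(r)}$ if and only if $\sum_{x_i\in P}b_i\ge r$ for every monomial prime $P\supseteq I$. In particular, $I^r\subseteq\overline{I^r}\subseteq I^{(r)}$.
\item $\ell(I)-1$ is the largest dimension of a compact face of $\NP(I)$ \cite{BA}.
\end{enumerate}
\end{lemma}

The compact faces of $\NP(I)$ are those on which some strictly positive weight vector attains its minimum. Each is the convex hull of the $\ba_j$ it contains, and their union is the set of points of $\NP(I)$ that are minimal for $\le$.

\begin{definition}[{\cite{Lr,CDFHMS}}]
Let $S_{[q]}=\sfk[y_A:\emptyset\ne A\subseteq[q]]$ and $\epsilon_i=\prod_{A\ni i}y_A$. The \textbf{extremal ideal} is $\E_q=(\epsilon_1,\dots,\epsilon_q)$. If $I$ is square-free, then $\psi_I\colon S_{[q]}\to R$ sends $y_A$ to the product of the variables $x_k$ for which $\{j: x_k\mid\bx^{\ba_j}\}=A$. Thus $\psi_I(\epsilon_j)=\bx^{\ba_j}$.
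\end{definition}

For a function $b$ on the subsets of $[q]$ put $\by^b=\prod_{A\neq\emptyset}y_A^{b(A)}$. For $\alpha\in\RR^q_{\ge0}$ put $\by^{\ceil\alpha}=\prod_{A\neq\emptyset}y_A^{\ceil{\alpha(A)}}$. We call $\alpha$ \textbf{rigid} if $|\alpha|\in\ZZ$ and the indicator vectors of the sets $A$ with $\alpha(A)\in\ZZ$ span $\RR^q$. We call $b\colon2^{[q]}\to\NN$ \textbf{$r$-balanced} if, for all $A,B\subseteq[q]$,
\[
b(\emptyset)=0,\qquad b(A\cup B)\le b(A)+b(B),\qquad b(A)+b([q]\ssm A)=r.
\]

\begin{theorem}\label{t:generators}
Let $q,r\ge1$.
\begin{enumerate}
\item The map $\alpha\mapsto\by^{\ceil\alpha}$ is a bijection from the rigid vectors with $|\alpha|=r$ onto the minimal generators of $\overline{{\E_q}^r}$.
\item The map $b\mapsto\by^b$ is a bijection from the $r$-balanced functions onto the minimal generators of ${\E_q}^{(r)}$. In particular, these all have degree $r2^{q-1}$.
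\end{enumerate}
If $I$ is square-free, the images of these monomials under $\psi_I$ generate $\overline{I^r}$ and $I^{(r)}$, respectively.
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{l:basics}(1), $\by^b\in\overline{{\E_q}^r}$ if and only if the polytope
\[
\Pi_b=\{\alpha\in\RR^q_{\ge0}: |\alpha|=r\text{ and }\alpha(A)\le b(A)\text{ for all }A\ne\emptyset\}
\]
is nonempty. A vertex $\alpha$ of $\Pi_b$ is rigid, and $\by^{\ceil\alpha}$ divides $\by^b$. So the listed monomials generate. Now let $\alpha$ be rigid, let $\by^b=\by^{\ceil\alpha}$, and let $\alpha'\in\Pi_b$. If $\alpha(A)\in\ZZ$, then also $\alpha([q]\ssm A)\in\ZZ$, so $\alpha'$ is at most $\alpha$ on both $A$ and its complement. Since $|\alpha'|=|\alpha|$, we get $\alpha'(A)=\alpha(A)$. Rigidity gives
\begin{equation}\label{e:point}
\Pi_b=\{\alpha\}.
\end{equation}
Hence $\by^{\ceil\alpha}$ is not divisible by the monomial of any other rigid vector.

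(2) By Lemma~\ref{l:basics}(2), $\by^b\in{\E_q}^{(r)}$ if and only if the sum of $b$ over every cover of $[q]$ is at least $r$. Such a monomial is a minimal generator if and only if every $A$ with $b(A)>0$ belongs to a cover with sum exactly $r$. An $r$-balanced function meets the first condition by subadditivity, and the second by using the cover $\{A,[q]\ssm A\}$.

Conversely, let $\by^b$ be a minimal generator, and set $b(\emptyset)=0$. If $X\subseteq A\cup B$, then $b(X)\le b(A)+b(B)$: otherwise we could take a cover with sum $r$ that contains $X$ and lower its sum by replacing $X$ with $A$ and $B$. So $b$ is monotone and subadditive. For any $A$ we have $b(A)+b([q]\ssm A)\ge r$, and by symmetry we may assume $b(A)>0$. In a cover with sum $r$ that contains $A$, the other members cover $[q]\ssm A$. Therefore $b(A)+b([q]\ssm A)\le r$.

The last assertion follows from \eqref{e:psi}, which is \cite[Theorems 3.3 and 4.4]{CDFHMS}.
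\end{proof}

The equality in the next corollary was found by computer for $I=\E_4,\E_5$ and $r=q-1$ in \cite[Example 3.15]{CDFHMS}.

\begin{corollary}\label{c:reduction}
If $I$ is square-free and $q\ge2$, then $\overline{I^r}=I\,\overline{I^{r-1}}$ for all $r\ge q-1$. For $q\ge4$ this fails when $I=\E_q$ and $r=q-2$.
\end{corollary}

\begin{proof}
Let $\alpha$ be rigid with $|\alpha|=r\ge q-1$. If all $\alpha_i<1$, then $r=q-1$, and $0<|A|-\alpha(A)<1$ for every proper nonempty $A$. This contradicts rigidity. So some $\alpha_i\ge1$, and $\by^{\ceil\alpha}=\epsilon_i\by^{\ceil{\alpha-\be_i}}$. Now apply $\psi_I$.

For the second claim let $\alpha_i=1-\beta_i$, where $\beta=\frac2q(1,\dots,1)$ for even $q$ and $\beta=\frac2{q+1}(2,1,\dots,1)$ for odd $q$. Then $|\alpha|=q-2$. The vector $\alpha$ is rigid: use the subsets of $[q]$ of size $q/2$ in the first case, and $[q]$ together with the subsets of $\{2,\dots,q\}$ of size $(q+1)/2$ in the second. All $\alpha_i<1$, so \eqref{e:point} shows that $\by^{\ceil\alpha}\notin\E_q\,\overline{{\E_q}^{q-3}}$.
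\end{proof}

Corollary~\ref{c:reduction} already answers the question of \cite{CDFHMS}. It also shows that bounding the degrees in which new generators appear cannot give anything below $q-2$. In the next section we bound only the first such degree.

\section{\bf Integral closures via holes}\label{s:holes}

Let $v_1,\dots,v_m$ be nonzero vectors in $\NN^{n+1}$, and call the last coordinate of a vector its \textbf{degree}. Put
\[
S=\NN v_1+\dots+\NN v_m\qand \overline S=\ZZ^{n+1}\cap(\RR_{\ge0}v_1+\dots+\RR_{\ge0}v_m).
\]
The elements of $\overline S\ssm S$ are the \textbf{holes} of $S$.

The proof below reflects a lattice point through the center of a fundamental parallelepiped, a classical device of Ehrhart theory. The new point is that the parallelepiped can be chosen so that the mirror image of a hole is again a hole. For certain Cayley polytopes, Qu and Lee \cite[Section 1]{QL} state a bound of about half the dimension under the extra hypothesis that twice every lattice point of the cone lies in $S$.

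\begin{theorem}[{\bf The first hole}]\label{t:hole}
Assume that every $v_j$ has degree $0$ or $1$, and let $d$ be the rank of the set of those of degree $1$. If $S$ has a hole, then it has a hole of degree at most $d/2$.
\end{theorem}

\begin{proof}
Let $r$ be the least degree of a hole. Among the holes of degree $r$ choose $h$ with $|h|$ least. If $h-v_j$ were in $\overline S$, it would be a hole, contrary to this choice. Hence all coefficients are less than $1$ in every expression of $h$ as a non-negative combination of the $v_j$.

Let $k$ be the least positive integer with $kh\in S$. Then $k\ge2$. Write $kh=\sum_jn_jv_j$ with $n_j\in\NN$. Since $h$ lies in the cone spanned by the $v_j$ with $n_j>0$, Carath\'eodory's theorem gives
\[
h=\sum_{j\in\sigma}w_jv_j,\qquad \sigma\subseteq\{j:n_j>0\},\qquad 0<w_j<1,
\]
where the $v_j$ with $j\in\sigma$ are linearly independent. The vector
\[
h^*=\sum_{j\in\sigma}v_j-h=\sum_{j\in\sigma}(1-w_j)v_j
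\]
lies in $\overline S$ and has degree at most $d-r$. Moreover,
\[
(k-1)h=\Big(\sum_jn_jv_j-\sum_{j\in\sigma}v_j\Big)+h^*,
\]
and the vector in parentheses lies in $S$. Since $(k-1)h\notin S$, the vector $h^*$ is a hole. Therefore $r\le d-r$.
\end{proof}

If $I$ is not normal, we write $\eta(I)$ for the least $r$ with $\overline{I^r}\ne I^r$.

\begin{theorem}\label{t:normal}
If the monomial ideal $I$ is not normal, then
\[
\eta(I)\le\floor{d(I)/2}\le\min\{\floor{q/2},\ceil{n/2}\}.
\]
\end{theorem}

\begin{proof}
Let $S$ be generated by the vectors $(\be_i,0)$ and $(\ba_j,1)$. Then $(\bb,r)\in S$ if and only if $\bx^\bb\in I^r$. By Lemma~\ref{l:basics}(1), $(\bb,r)\in\overline S$ if and only if $\bx^\bb\in\overline{I^r}$. The vectors $(\ba_j,1)$ have rank $d(I)\le\min\{q,n+1\}$, so Theorem~\ref{t:hole} applies.
\end{proof}

Theorem~\ref{t:hole} also improves the classical bound $e-1$ of \cite{BGT} for lattice polytopes of dimension $e$.

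\begin{corollary}
Let $P$ be a lattice polytope of dimension $e$. If every lattice point of $rP$ is a sum of $r$ lattice points of $P$ for all $r\le\ceil{e/2}$, then the same holds for all $r$.
\end{corollary}

\begin{proof}
Translate $P$ into the non-negative orthant and apply Theorem~\ref{t:hole} to the vectors $(\ba,1)$, where $\ba$ runs over the lattice points of $P$. Their rank is $e+1$.
\end{proof}

\section{\bf Sharpness via odd cycles}\label{s:sharp}

In this section we show that both $\floor{q/2}$ and $\ceil{n/2}$ occur as values of $\eta$. Pairs of odd cycles are a familiar obstruction to normality \cite{SVV}. What we need in addition is that no earlier power fails. Let $C$ be the cycle on the vertices $x_0,\dots,x_{2k}$, with edge ideal $I(C)$. For $k=0$ we put $I(C)=(x_0^2)$.

\begin{lemma}\label{l:cycle}
Let $k\ge1$. Let $J$ be zero or a normal monomial ideal, and assume that no minimal generator of $J$ is divisible by any of $x_0^2,x_1,\dots,x_{2k}$. Suppose that $I=I(C)+J$ is not normal, and let $s=\eta(I)$. Then every monomial $u\in\overline{I^s}\ssm I^s$ is divisible by $x_0x_1\cdots x_{2k}$. In particular, $s\ge k+1$.
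\end{lemma}

\begin{proof}
By Lemma~\ref{l:basics}(1) there are non-negative weights of total $s$ on the edges of $C$ and the generators of $J$ such that the weighted sum of their exponent vectors is at most that of $u$. A generator of positive weight involves only variables dividing $u$. Let $G$ be the subgraph of $C$ induced on these variables, and suppose $G\ne C$. If $G$ has no edge, then $u\in\overline{J^s}=J^s$, a contradiction. Otherwise $G$ is a forest with at least two leaves, so it has a leaf $z\ne x_0$, with neighbor $z'$ say.

If the edge $zz'$ has weight less than $1$, move weight to it until it has weight $1$. Draw first on the other generators divisible by $z'$, and on the remaining generators only when those are exhausted. In the weighted sum, the exponent of $z$ becomes $1$, that of $z'$ is unchanged or becomes $1$, and no other exponent increases. So we may assume that $zz'$ has weight at least $1$. Then $u/zz'\in\overline{I^{s-1}}=I^{s-1}$, and $u\in I^s$, again a contradiction.

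Thus $G=C$. Finally $s>k$, because $x_0\cdots x_{2k}\in I^k$.
\end{proof}

Taking $J=0$ and comparing with Theorem~\ref{t:normal}, we recover the known fact that $I(C)$ is normal.

\begin{proposition}\label{p:sharp-q}
For every $q\ge4$ there is a square-free monomial ideal with $q$ minimal generators and $\eta=\floor{q/2}$.
\end{proposition}

\begin{proof}
For $q\in\{4,5\}$ take $\E_q$. It is integrally closed, being radical. The vector with four coordinates $1/2$ and all others $0$ is rigid and not integral. By \eqref{e:point} it gives an element of $\overline{{\E_q}^2}\ssm{\E_q}^2$.

Now let $r=\floor{q/2}\ge3$. Take disjoint cycles $C,C'$ of lengths $3$ and $2r-3$, let $I=I(C)+I(C')$, and let $u$ be the product of the $2r$ variables. Then $u^2\in I^{2r}$, so $u\in\overline{I^r}$. Also $u\notin I^r$, as the graph has no perfect matching. By Lemma~\ref{l:cycle}, applied to each cycle, every monomial of $\overline{I^{\eta(I)}}\ssm I^{\eta(I)}$ is divisible by $u\in I^{r-1}$. Hence $\eta(I)=r$, which settles even $q$. For odd $q$ use $(I,z)$ with a new variable $z$. Lemma~\ref{l:basics}(1) gives $\overline{(I,z)^s}=\sum_{j=0}^sz^j\overline{I^{s-j}}$, so $\eta$ does not change.
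\end{proof}

For odd $n$ we start from the well-known non-normal ideal $\overline{(x^2,y^3,z^7)}$ and replace $x^2$ by an odd cycle.

\begin{proposition}\label{p:sharp-n}
For every $n\ge2$ there is a monomial ideal in $n$ variables with $\eta=\ceil{n/2}$.
\end{proposition}

\begin{proof}
For $n=2k+2$ let $I=I(C)+(y^2)$ and $u=x_0\cdots x_{2k}y$. Then $u^2\in I^{2k+2}$ and $u\notin I^{k+1}$, so $\eta(I)\le k+1$. Equality is trivial for $k=0$ and follows from Lemma~\ref{l:cycle} for $k\ge1$.

Let $n=2k+3$. Give each $x_i$ weight $21$, and give $y$ and $z$ weights $14$ and $6$. The monomials of $\sfk[y,z]$ of weight at least $21$, respectively $42$, span the integrally closed ideals
\[
A=(y^2,yz^2,z^4)\qand B=(y^3,y^2z^3,yz^5,z^7).
\]
Put $J=x_0A+B$ and $I=I(C)+J$. The generators of $I$ have weights in $\{42,44,45,46,47,49\}$.

Let $u=x_0\cdots x_{2k}y^2z^6$. Its square is the product of $y^3$, $z^7$, $yz^5$ and the $2k+1$ edges of $C$, so $u\in\overline{I^{k+2}}$. The weight of $u$ is $42(k+2)+1$. No generator has weight $43$ and no variable has weight $1$, so $u\notin I^{k+2}$. Hence $\eta(I)\le k+2$. If $k=0$, then $I$ is spanned by all monomials of weight at least $42$, so it is integrally closed and $\eta(I)=2$.

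Let $k\ge1$. We first check that $J$ is normal. Suppose $x_0^jg\in\overline{J^s}$ for a monomial $g\in\sfk[y,z]$, and let $i=\min\{j,s\}$. Since $B\subseteq A$, Lemma~\ref{l:basics}(1) gives $g\in\overline{A^iB^{s-i}}$. Products of integrally closed ideals of $\sfk[y,z]$ are integrally closed by Zariski's theorem \cite[Appendix 5]{ZS}. So $g\in A^iB^{s-i}$ and $x_0^jg\in J^s$.

By Lemma~\ref{l:cycle} it remains to exclude a monomial $\bx^\bc g\in\overline{I^{k+1}}\ssm I^{k+1}$ with $g\in\sfk[y,z]$ and $c_0,\dots,c_{2k}\ge1$. If some $c_i\ge2$, then $\bx^\bc\in I(C)^{k+1}$. If $g\in A$, then $\bx^\bc g\in x_0A\cdot I(C)^k\subseteq I^{k+1}$. In the remaining case $\bx^\bc g$ has weight at most $21(2k+1)+20<42(k+1)$, so it is not in $\overline{I^{k+1}}$.
\end{proof}

\section{\bf Integral closures and the analytic spread}\label{s:spread}

The goal of this section is Theorem~\ref{t:singla}. The Newton polyhedron of our ideal is built from the image of a simplex under a convex piecewise linear map, which keeps its compact faces small.

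Fix $N\ge1$, and put $D=N+1$, $K=2D$ and $n=2N+2$. Write points of $\RR^{N+2}$ as $p=(\alpha_1,\dots,\alpha_N,\beta,\gamma)$. For $s\ge1$ consider the simplex
\[
P_s=\{p: |p|=s,\ \beta\ge0,\ \gamma\ge0,\ \alpha_j\ge-Ks\text{ for all }j\}=sP_1.
\]
Define linear forms
\[
\xi_j=D\alpha_j\ \ (j\le N),\qquad \xi_D=D(\beta+\gamma),\qquad t=\beta-\gamma,\qquad \omega=-Dt-\sum_{j=1}^Dj\xi_j.
\]
Note that $\xi_1,\dots,\xi_D,t$ are coordinates on $\RR^{N+2}$, and that $\sum_j\xi_j=Ds$ on $P_s$. With $\alpha_j^+=\max\{\alpha_j,0\}$, let
\[
f_j=\omega+\alpha_j^+-\gamma\qand F=(\xi_1,\dots,\xi_D,t,f_1,\dots,f_N)\colon\RR^{N+2}\to\RR^n.
\]
Each coordinate of $F$ is convex, is linear on every closed orthant, and takes integer values on $\ZZ^{N+2}$. Choose $\bc\in\ZZ^n$ such that $\bc+F(p)$ is positive on $P_1$, and define
\begin{equation}\label{e:ideal}
I=\big(\bx^{\bc+\ceil{F(p)}}:p\in P_1\big)\subseteq\sfk[x_1,\dots,x_n].
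\end{equation}

\begin{lemma}\label{l:NP}
We have $s\NP(I)=s\bc+F(P_s)+\RR^n_{\ge0}$ for all $s\ge1$. Consequently $I$ is integrally closed and $\ell(I)\le N+2$.
\end{lemma}

\begin{proof}
By homogeneity we may take $s=1$. The right side is convex and contains the exponents of the generators, so it contains $\NP(I)$. The intersection of $P_1$ with an orthant is cut out by $|p|=1$ and integer bounds on the coordinates, so its vertices are integral. As $F$ is linear there, each $\bc+F(p)$ with $p\in P_1$ is a convex combination of exponents of generators. This proves the equality, and \eqref{e:ideal} then gives $\overline I=I$. The minimal points of $\NP(I)$ lie in $\bc+F(P_1)$, a finite union of polytopes of dimension at most $N+1$. Now use Lemma~\ref{l:basics}(3).
\end{proof}

Call $p$ \textbf{good} if $\xi_1,\dots,\xi_D$ are integers and either $t\in\ZZ$ or $\gamma=0$. At a good point $Dt$ and $\omega$ are integers, so
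\[
\ceil{f_j}=\omega+H_j,\qquad\text{where } H_j=\ceil{\alpha_j^+-\gamma}.
\]

\begin{lemma}\label{l:good}
For every $p\in P_s$ there is a good $p^*\in P_s$ with $\ceil{F(p^*)}\le\ceil{F(p)}$.
\end{lemma}

\begin{proof}
If not all of $\xi_1,\dots,\xi_D$ are integers, then two of them, say $\xi_i$ and $\xi_j$ with $i<j$, are not. Decrease $\xi_i$ and increase $\xi_j$ by the same amount $\varepsilon$, fixing $t$ and the other $\xi$'s, until one of the two is an integer. The point stays in $P_s$. The form $\omega$ drops by at least $\varepsilon$, and each $\alpha_m^+-\gamma$ grows by at most $\varepsilon/D$. So no coordinate of $\ceil F$ increases. Repeat this until all the $\xi$'s are integers.

Next increase $t$, fixing the $\xi$'s, until $t\in\ZZ$ or $\gamma=0$. Increasing $t$ by $\varepsilon$ changes each $f_m$ by $-D\varepsilon+\varepsilon/2\le0$, so again no coordinate of $\ceil F$ increases.
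\end{proof}

\begin{lemma}\label{l:split}
Let $2\le s\le N$ and let $p\in P_s$ be good. There is $p'\in P_1$ such that $p''=p-p'$ lies in $P_{s-1}$ and $\ceil{F(p')}+\ceil{F(p'')}\le\ceil{F(p)}$.
\end{lemma}

\begin{proof}
In every case $\xi_1,\dots,\xi_D$ and $t$ will be integers at $p'$. The required inequality then reduces to
\begin{equation}\label{e:H}
H_j(p')+H_j(p'')\le H_j(p)\qquad\text{for all } j.
\end{equation}
This holds automatically if $p'$ is integral and lies in a common orthant with $p''$. Below, $\alpha_j,\beta,\gamma,\xi_j$ are evaluated at $p$, and $Q=\{j:\alpha_j<-K(s-1)\}$.

\smallskip
\textit{Case 1: $Q\ne\emptyset$.} Let $W=-\sum_{j\in Q}\alpha_j$, so $W>2D$. For $j\in Q$ let the $j$-th coordinate of $p'$ be $\floor{\alpha_j/s}\ge-K$. The $j$-th coordinate of $p''$ is then at least $\alpha_j(s-1)/s\ge-K(s-1)$, and less than $\alpha_j/2+1<0$. Let $p'$ vanish at the other negative coordinates of $p$. Wherever $p$ has a coordinate $z\ge0$, we give $p'$ an integer coordinate between $0$ and $\floor z$. To reach $|p'|=1$, these integers must have sum
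\[
1-\sum_{j\in Q}\floor{\alpha_j/s}\le1+W/2+|Q|.
\]
The available numbers $\floor z$ have sum at least $s+W-(N+2-|Q|)$. This is enough, because $s\ge2$ and $W/2>N+1$. The resulting $p'$ is integral and lies in a common orthant with $p''$.

\smallskip
\textit{Case 2: $Q=\emptyset$, and $\beta\ge1$ or $\gamma\ge1$.} Take for $p'$ the corresponding standard basis vector.

\smallskip
\textit{Case 3: $Q=\emptyset$, $\beta,\gamma<1$, and $\alpha_i>\gamma$ for some $i$.} Take $p'=\be_i$. Then $p''\in P_{s-1}$, and \eqref{e:H} is clear unless $j=i$ and $\alpha_i<1$. In that situation $H_i(p)=H_i(p')=1$ and $H_i(p'')=\ceil{-\gamma}=0$.

\smallskip
\textit{Case 4: $\beta,\gamma<1$, and $\alpha_j\le\gamma$ for all $j$.} Here $H_j(p)=0$ for all $j$. Since $s\ge2$ we have $\gamma>0$. As $p$ is good, $t$ is an integer, so $\beta=\gamma=\xi_D/2D$. Write $\xi_D=2\kappa+\varepsilon$ with $\kappa\in\NN$ and $\varepsilon\in\{0,1\}$. Then $\kappa\le N$ and $\xi_j\le\kappa$ for $j\le N$, so
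\[
Ds=\xi_1+\dots+\xi_D\le D\kappa+\kappa+\varepsilon.
\]
In particular $\kappa\ge1$. If equality held, then $D$ would divide $\kappa+\varepsilon$, forcing $\kappa=N$, $\varepsilon=1$ and $s=N+1$. Hence $\xi_i\le\kappa-1$ for some $i\le N$.

Let $p'$ have $i$-th coordinate $0$ and its other $D$ coordinates equal to $1/D$. The last two coordinates of $p''$ equal $\gamma-1/D\ge0$, and all the others are at most $\gamma-1/D$. Thus $H_j(p')=H_j(p'')=0$ for all $j$. Finally, all coordinates of $p$ are less than $1$, so each exceeds $s-D\ge 1-N$. Therefore $p''\in P_{s-1}$.
\end{proof}

\begin{lemma}\label{l:hole}
Let $h=\big(\frac ND,\dots,\frac ND,\frac{2N+1}{2D},\frac{2N+1}{2D}\big)$. Then $\bx^{D\bc+\ceil{F(h)}}\in\overline{I^D}\ssm I^D$.
\end{lemma}

\begin{proof}
The point $h$ is good and lies in $P_D$, so the monomial is in $\overline{I^D}$ by Lemma~\ref{l:NP}. Note that $t(h)=0$ and $H_j(h)=0$. Suppose the monomial is in $I^D$. By Lemma~\ref{l:good} there are good points $p_1,\dots,p_D\in P_1$ with
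\begin{equation}\label{e:divides}
\ceil{F(p_1)}+\dots+\ceil{F(p_D)}\le\ceil{F(h)}.
\end{equation}
Put $\bar p=p_1+\dots+p_D$ and $\tau=t(\bar p)\in\frac1D\ZZ$. The first $D$ coordinates of \eqref{e:divides} give $\xi_j(\bar p)\le\xi_j(h)$. These are equalities, since both sides sum to $D^2$. The next coordinate gives $\tau\le\sum_i\ceil{t(p_i)}\le0$. It follows that
\[
\omega(\bar p)=\omega(h)-D\tau\qand(\alpha_j-\gamma)(\bar p)=-\frac1{2D}+\frac\tau2.
\]
The last $N$ coordinates of \eqref{e:divides} now read $\sum_iH_j(p_i)\le D\tau$. Set $\delta_j=H_j-\alpha_j+\gamma$, so that $\delta_j\ge\alpha_j^+-\alpha_j\ge0$. Then
\begin{equation}\label{e:delta}
0\le\sum_{i=1}^D\delta_j(p_i)\le\frac1{2D}+\Big(D-\frac12\Big)\tau\qquad\text{for all } j\le N.
\end{equation}
The right side is negative if $\tau\le-1/D$. So $\tau=0$. Hence $\bar p=h$ and every $t(p_i)$ is an integer.

At a good point $2D\gamma=\xi_D-Dt$ is an integer, and $2D\delta_j=2DH_j-2\xi_j+2D\gamma$ is an integer of the same parity. By \eqref{e:delta}, this parity is odd for at most one $p_i$. Since $D\ge2$, we may assume it is even for $p_1$. Then $\delta_j(p_1)=0$ for all $j$, again by \eqref{e:delta}. So all coordinates of $p_1$ are non-negative and congruent to $\gamma(p_1)$ modulo $\ZZ$. Summing them gives $(D+1)\gamma(p_1)\in\ZZ$, and we know that $D\gamma(p_1)\in\ZZ$. Therefore $p_1$ is integral, hence a standard basis vector.

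All coordinates of $h$ are less than $1$, so some other $p_i$ has a negative coordinate. This must be some $\alpha_j(p_i)\le-1/D$. But then $\delta_j(p_i)\ge1/D$, contradicting \eqref{e:delta}.
\end{proof}

\begin{theorem}\label{t:singla}
The ideal \eqref{e:ideal} has $\ell(I)=N+2$ and $\eta(I)=N+1$.
\end{theorem}

\begin{proof}
Lemmas~\ref{l:NP}, \ref{l:good} and \ref{l:split} give $\overline I=I$ and $\overline{I^s}\subseteq I\,\overline{I^{s-1}}$ for $2\le s\le N$. So $I,\dots,I^N$ are integrally closed, and $\eta(I)=N+1$ by Lemma~\ref{l:hole}. Singla's theorem \cite[Corollary 5.3]{Singla} states that a non-normal monomial ideal has $\eta(I)\le\ell(I)-1$. Hence $\ell(I)\ge N+2$, and Lemma~\ref{l:NP} gives equality.
\end{proof}

The ideals of Theorem~\ref{t:singla} and Proposition~\ref{p:sharp-n} are not square-free, and we leave the following open.

\begin{question}
Is $\eta(I)\le\ceil{\ell(I)/2}$ for every non-normal square-free monomial ideal? Can such an ideal have $\eta(I)=\ceil{n/2}$ when $n$ is odd?
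\end{question}

\section{\bf Symbolic powers via compact faces}\label{s:symbolic}

In this section $I$ is square-free. We apply Theorem~\ref{t:hole} to one compact face of $\NP(I)$ at a time. For a compact face $\Gamma$, let $S_\Gamma$ be the semigroup generated by the vectors $(\ba_j,1)$ with $\ba_j\in\Gamma$. These have rank $\dim\Gamma+1$. Let $\ell_2(I)$ be the maximum, over all $\Gamma$, of their rank over $\FF_2$. Then $\ell_2(I)\le\ell(I)$, and $\ell_2(I)$ is also at most the rank $\varrho$ used in \cite{NT}.

\begin{lemma}\label{l:face}
If $(\bb,s)$ is a hole of $S_\Gamma$, then $\bx^\bb\in\overline{I^s}\ssm I^s$.
\end{lemma}

\begin{proof}
We have $\bb\in s\Gamma$, so $\bx^\bb\in\overline{I^s}$. Let $\bw$ be a strictly positive vector that attains its minimum over $\NP(I)$ exactly on $\Gamma$. If $\ba_{j_1}+\dots+\ba_{j_s}\le\bb$, then pairing with $\bw$ shows that equality holds and that every $\ba_{j_i}$ lies in $\Gamma$. This would give $(\bb,s)\in S_\Gamma$.
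\end{proof}

The next lemma serves only to pass from $\ell$ to $\ell_2$. The idea of halving a dependency over $\FF_2$ is taken from \cite[Lemma 2.1]{NT}.

\begin{lemma}\label{l:mod2}
If $\overline{I^s}=I^s$ for all $s\le\ceil{\ell_2(I)/2}$, then $\ell_2(I)=\ell(I)$.
\end{lemma}

\begin{proof}
Fix a compact face $\Gamma$, and let $\Lambda$ be the group generated by $S_\Gamma$. A minimal $\FF_2$-dependent set of generators of $S_\Gamma$ has at most $\ell_2(I)+1$ elements. Half of its sum is an element of $\overline{S_\Gamma}$ of degree at most $\ceil{\ell_2(I)/2}$, so it lies in $\Lambda$ by Lemma~\ref{l:face}.

Let $z\in\ZZ^{n+1}$ with $2z\in\Lambda$, and write $2z$ as an integer combination of the generators. Those with odd coefficients form a disjoint union of minimal $\FF_2$-dependent sets. Hence $z\in\Lambda$. This shows that $\Lambda/2\Lambda\to\FF_2^{n+1}$ is injective, so the generators have rank $\dim\Gamma+1$ over $\FF_2$.
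\end{proof}

\begin{theorem}\label{t:symbolic}
If $I^{(s)}=I^s$ for all $s\le\ceil{\ell_2(I)/2}$, then $I^{(s)}=I^s$ for all $s\ge1$.
\end{theorem}

\begin{proof}
Put $\ell=\ell(I)$. By Lemmas~\ref{l:basics}(2) and \ref{l:mod2}, we have $I^{(s)}=\overline{I^s}=I^s$ for all $s\le\ceil{\ell/2}$. Let $\mathcal Q=\{\bw\in\RR^n_{\ge0}:\bw\cdot\ba_j\ge1\text{ for all }j\}$. For $\bb\in\NN^n$, linear programming duality allows us to define
\[
\nu(\bb)=\max\Big\{|\alpha|:\alpha\in\RR^q_{\ge0},\ \sum_j\alpha_j\ba_j\le\bb\Big\}=\min_{\bw\in\mathcal Q}\bw\cdot\bb.
\]
Thus $\bx^\bb\in\overline{I^s}$ if and only if $\nu(\bb)\ge s$.

\smallskip
\textit{Step 1: $\nu$ takes integer values.} Suppose $\nu(\bb)\notin\ZZ$, and let $\alpha$ and $\bw$ be optimal. Every point of $\NP(I)$ dominates a point of a compact face. So by Carath\'eodory's theorem we may assume that $\alpha$ has at most $\ell$ nonzero coordinates. Let $\sigma=\{j:\alpha_j\notin\ZZ\}$, and consider the two vectors supported on $\sigma$ with coordinates $\alpha_j-\floor{\alpha_j}$ and $\ceil{\alpha_j}-\alpha_j$. Their coordinate sums are not integers and add up to $|\sigma|\le\ell$. Let $\theta$ be one of the two with $|\theta|\le\ell/2$, and put
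\[
\bb'=\Big\lceil\sum_{j\in\sigma}\theta_j\ba_j\Big\rceil\qand s=\ceil{|\theta|}\le\ceil{\ell/2}.
\]
By complementary slackness, $\bw\cdot\ba_j=1$ for $j\in\sigma$, and the $i$-th coordinate of $\sum_j\alpha_j\ba_j$ equals $b_i$ whenever $w_i>0$. For such $i$ the $i$-th coordinate of $\sum_j\theta_j\ba_j$ is therefore an integer. Hence $\bw\cdot\bb'=|\theta|<s$, and $\bx^{\bb'}\notin\overline{I^s}$. On the other hand, for each monomial prime $P\supseteq I$ the integer $\sum_{x_i\in P}b'_i$ is at least $|\theta|$, hence at least $s$. So $\bx^{\bb'}\in I^{(s)}$, a contradiction.

\smallskip
\textit{Step 2: $I^{(s)}=\overline{I^s}$ for all $s$.} Let $\bw$ be a vertex of $\mathcal Q$. The vectors whose minimum over $\mathcal Q$ is attained at $\bw$ form a full-dimensional cone in $\RR^n_{\ge0}$. This cone contains $\bb,\bb+\be_1,\dots,\bb+\be_n$ for some $\bb\in\NN^n$. So $w_i=\nu(\bb+\be_i)-\nu(\bb)$ is an integer for each $i$. The variables $x_i$ with $w_i>0$ generate a prime containing $I$. Therefore every $\bx^\bc\in I^{(s)}$ satisfies $\bw\cdot\bc\ge s$ for all vertices $\bw$, that is, $\nu(\bc)\ge s$.

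\smallskip
\textit{Step 3: $I^{(r)}=I^r$ for all $r$.} Otherwise some minimal generator $\bx^\bb$ of some $I^{(r)}$ is not in $I^r$. By minimality, for each $i$ with $b_i>0$ there is a monomial prime $P_i\supseteq I$ containing $x_i$ with $\sum_{x_k\in P_i}b_k=r$. Let $c$ be the number of such $i$. Let $\bw$ be the sum of the indicator vectors of these $P_i$ and of the vectors $\be_i$ with $b_i=0$. Then $\bw$ is strictly positive, $\bw\cdot\ba_j\ge c$ for all $j$, and $\bw\cdot\bb=rc$. By Step 2 we have $\bb/r\in\NP(I)$, so $\bb/r$ lies on the compact face $\Gamma$ defined by $\bw$. Thus $(\bb,r)$ is a hole of $S_\Gamma$. By Theorem~\ref{t:hole}, $S_\Gamma$ has a hole of degree $s\le(\dim\Gamma+1)/2\le\ell/2$. Lemma~\ref{l:face} gives $\overline{I^s}\ne I^s$, a contradiction.
\end{proof}

\begin{example}\label{x:cycle}
Let $I$ be the edge ideal of a cycle of length $2k+1\ge3$. The least $s$ with $I^{(s)}\ne I^s$ is $k+1$ \cite[Example 4.9]{MN}. If $z$ is a new variable, then $(I,z)^{(s)}=\sum_{j=0}^sz^jI^{(s-j)}$, so the same is true of $(I,z)$. For both ideals the exponent vectors are linearly independent and lie on one compact face. Hence $\ell(I)=2k+1$ and $\ell((I,z))=2k+2$, which in each case is the number of variables. So the bounds $\ceil{\ell/2}$ and $\ceil{n/2}$ are attained for all $\ell\ge3$ and all $n\ge3$.
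\end{example}

\end{document}
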